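\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\calG}{\mathcal{G}}
\newcommand{\setN}{\mathbb{N}}
\newcommand{\setZ}{\mathbb{Z}}
\DeclareMathOperator{\dom}{dom}
\let\leq\leqslant
\let\geq\geqslant

\title{Prescribing $\chi$-bounding functions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bria\'nski, Davies, and Walczak showed that every function $f\colon\setN\to\setN\cup\{\infty\}$ with $f(1)=1$ and $f(n)\geq\binom{3n+1}{3}$ for $n\geq 2$ is the $\chi$-bounding function of a hereditary class of graphs.
We give a simpler proof with the same bound.
It uses one explicit family of graphs, whose vertices are partial functions to $\setZ_p$, and colours their induced subgraphs by a peeling argument that works for prime and composite clique numbers alike.
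\end{abstract}

\section{Introduction}

Write $\chi(G)$ for the chromatic number of a graph $G$ and $\omega(G)$ for its clique number.
The \emph{$\chi$-bounding function} of a class of graphs $\calG$ assigns to each positive integer $n$ the value
\[
    \chi_\calG(n)=\sup\{\chi(G)\colon G\in\calG,\ \omega(G)=n\}.
\]
One calls $\calG$ \emph{$\chi$-bounded} when this function never takes the value $\infty$, \emph{polynomially $\chi$-bounded} when it is bounded above by a polynomial, and \emph{hereditary} when $\calG$ contains all induced subgraphs of its members.

Esperet~\cite{Esperet} asked whether the first two properties coincide for hereditary classes.
They do not, as one sees by taking a finite-valued $f$ of superpolynomial growth in the following theorem.
The purpose of this note is to simplify its proof.

\begin{theorem}[Bria\'nski, Davies, and Walczak~\cite{BDW}]\label{thm:main}
If $f\colon\setN\to\setN\cup\{\infty\}$ satisfies $f(1)=1$ and $f(n)\geq\binom{3n+1}{3}$ for all $n\geq 2$, then $f=\chi_\calG$ for some hereditary class of graphs $\calG$.
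\end{theorem}

As in~\cite{BDW}, the class is assembled from graphs whose chromatic number collapses as soon as all their maximum cliques are destroyed by deleting vertices.

\begin{theorem}[\cite{BDW}]\label{thm:graphs}
For all integers $k\geq n\geq 2$, some graph $G$ with $\omega(G)=n$ and $\chi(G)=k$ has the following property: if $H$ is an induced subgraph of $G$ and $m=\omega(H)<n$, then $\chi(H)\leq\binom{3m+1}{3}$.
If $n$ is prime, the bound can be replaced by $\binom{m+2}{3}$.
\end{theorem}

The case $n=3$ goes back to Carbonero, Hompe, Moore, and Spirkl~\cite{CHMS}, who built on work of Kierstead and Trotter~\cite{KT}.
Gir\~ao, Illingworth, Powierski, Savery, Scott, Tamitegama, and Tan~\cite{GIPSSTT} proved an analogue in which an arbitrary graph with an edge takes the place of $K_n$.
All these constructions start from an oriented graph with large chromatic number and unique directed paths, and add edges according to the lengths of those paths modulo a prime.
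For more background, see the survey~\cite{SS}.

Our proof differs from that of~\cite{BDW} in two main respects.
First, no oriented base graph is needed: the graph is defined directly, and adjacency within a chain of vertices is read off by evaluating functions at a point.
Second, the colouring argument uses only the set of residues that appear above a vertex, and repeatedly removes the vertices for which this set is small.
It replaces the analysis of all largest cliques starting at each vertex in an auxiliary graph.

We retain from~\cite{BDW} the reduction to Theorem~\ref{thm:graphs}, the residues $\pm1,\ldots,\pm(n-1)$ modulo a prime between $2n$ and $3n$, the averaging over intervals, and the idea of distinguishing adjacent vertices by translates of a subset of $\setZ_p$.
The lower bound on the chromatic number is Zykov's argument~\cite{Zykov}.
Our graphs are spanning subgraphs of certain compatibility graphs in the sense of Daneshpajouh~\cite{Dan1}, who used this notion to obtain graphs with small clique number and large chromatic number by topological means~\cite{Dan2}.
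The only result we use without proof is the existence of the prime just mentioned.

\section{Proof}

We start with the reduction.

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:graphs}]
For all integers $n$ and $k$ with $2\leq n\leq k\leq f(n)$, take a graph $F_{n,k}$ as in Theorem~\ref{thm:graphs}, and let $\calG$ consist of all induced subgraphs of these graphs.
Then $\calG$ is hereditary and $\chi_\calG(1)=1$.
Let $m\geq 2$.
The graphs $F_{m,k}$ give $\chi_\calG(m)\geq f(m)$.
Conversely, any $H\in\calG$ with $\omega(H)=m$ is an induced subgraph of some $F_{n,k}$ with $n\geq m$.
If $n=m$, then $\chi(H)\leq k\leq f(m)$; otherwise $\chi(H)\leq\binom{3m+1}{3}\leq f(m)$.
\end{proof}

We turn to the construction.
Fix an integer $n\geq 2$ and a prime $p$ such that $p>2n$ or $p=n$, and put
\[
    T=\{\pm1,\ldots,\pm(n-1)\}\subseteq\setZ_p\setminus\{0\}.
\]
For a finite non-empty set $X$, the vertices of the graph $G_X$ are all functions from non-empty subsets of $X$ to $\setZ_p$.
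Write $u\preceq v$ if $\dom u\subseteq\dom v$ and $v-u$ is constant on $\dom u$, and denote this constant by $d(u,v)$.
Join $u$ and $v$ by an edge whenever $u\preceq v$ and $d(u,v)\in T$.

The relation $\preceq$ is reflexive and transitive, and
\begin{equation}\label{eq:add}
    d(u,w)=d(u,v)+d(v,w)\qquad\text{whenever }u\preceq v\preceq w.
\end{equation}
A \emph{chain} is a non-empty set $C$ of vertices that are pairwise comparable under $\preceq$.
Their domains are nested, so they have a common point $x$.
We call the residues $u(x)$ with $u\in C$ the \emph{values} of $C$.
Changing $x$ only translates the values, so their number does not depend on $x$.
Since $T=-T$,
\begin{equation}\label{eq:adj}
    \text{two vertices of a chain are adjacent if and only if their values differ by an element of $T$.}
\end{equation}

\begin{lemma}\label{lem:large}
If $k\geq 1$ and $|X|\geq k!$, then $\chi(G_X)\geq k$.
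\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=1$ being trivial.
For $k\geq 2$, take disjoint sets $X_1,\ldots,X_{k-1}\subseteq X$ of size $(k-1)!$.
A proper colouring of $G_X$ uses at least $k-1$ colours on each subgraph $G_{X_i}$, so we can greedily pick vertices $u_i\in V(G_{X_i})$, for $1\leq i\leq k-1$, with distinct colours.
The function on $\bigcup_i\dom u_i$ that equals $u_i+1$ on each $\dom u_i$ is adjacent to all of them, so it has a further colour.
\end{proof}

\begin{lemma}\label{lem:clique}
We have $\omega(G_X)=n$.
Moreover, in an induced subgraph of $G_X$ with clique number $m$, every chain has at most $mp/n$ values.
\end{lemma}

\begin{proof}
The constant functions $0,\ldots,n-1$ on $X$ form a clique.
Conversely, every clique is a chain whose vertices have distinct values, which gives $\omega(G_X)\leq n$ if $p=n$.
If $p>2n$, translate the values so that one of them is $0$.
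By~\eqref{eq:adj}, the others lie in $T$, which is the union of the $n-1$ pairs $\{i,i-n\}$ with $1\leq i\leq n-1$.
Each pair contains at most one value, because $n\notin T$.
So again $\omega(G_X)\leq n$.

Now consider a chain in an induced subgraph with clique number $m$.
By~\eqref{eq:adj}, for each $i\in\setZ_p$, at most $m$ of its values lie in $\{i,\ldots,i+n-1\}$.
Summing over the $p$ choices of $i$ counts every value $n$ times, so there are at most $mp/n$ values.
\end{proof}

The next lemma is the peeling argument.

\begin{lemma}\label{lem:peel}
Let $s$ be an integer with $0\leq s<p$, and let $H$ be an induced subgraph of $G_X$ in which every chain has at most $s$ values.
Then $\chi(H)\leq\binom{s+2}{3}$.
\end{lemma}

\begin{proof}
We use induction on $s$.
If $s=0$, then $H$ has no vertices, so let $s\geq 1$.
For $v\in V(H)$, put
\[
    R(v)=\{d(v,w)\colon w\in V(H),\ v\preceq w\},
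\]
and note that $0\in R(v)$.
For $1\leq b\leq s$, let $H_b$ be the subgraph of $H$ induced by the vertices with $|R(v)|=b$.
Let $H'$ be the subgraph induced by the remaining vertices, those with $|R(v)|>s$.

We claim that $\chi(H_b)\leq b$.
If $uv$ is an edge of $H_b$ with $u\preceq v$, then $R(v)+d(u,v)\subseteq R(u)$ by~\eqref{eq:add}, and equality holds because both sets have size $b$.
As $d(u,v)$ generates $\setZ_p$ and $0<b<p$, it follows that $R(u)\neq R(v)$.
Thus $v\mapsto R(v)$ is a proper colouring of $H_b$, and the colours on any one component are translates of a single $b$-element set.
At most $b$ of those translates contain $0$, which proves the claim.

Next, suppose that a chain $C$ in $H'$ has $s$ values, taken at a point $x$.
Choose $v\in C$ with the largest domain, so that $u\preceq v$ for all $u\in C$.
For every $w\in V(H)$ with $v\preceq w$, the set $C\cup\{w\}$ is a chain in $H$, so $w(x)$ must be one of the $s$ values of $C$.
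Since $d(v,w)=w(x)-v(x)$, we get $|R(v)|\leq s$, contrary to $v\in V(H')$.
Hence every chain in $H'$ has at most $s-1$ values, and by induction
\[
    \chi(H)\leq\chi(H')+\sum_{b=1}^s\chi(H_b)\leq\binom{s+1}{3}+\binom{s+1}{2}=\binom{s+2}{3}.\qedhere
\]
\end{proof}

It remains to choose $p$, for which we use the same classical fact as~\cite{BDW}.

\begin{theorem}[Schur~\cite{Schur}; see also~\cite{ElB}]\label{thm:primes}
The open interval $(2n,3n)$ contains a prime whenever $n\geq 2$ is an integer.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
Let $p=n$ if $n$ is prime, and otherwise let $p$ be a prime in $(2n,3n)$.
Take $|X|=k!$.
By Lemmas~\ref{lem:large} and~\ref{lem:clique}, we have $\chi(G_X)\geq k$ and $\omega(G_X)=n$.
Fix a clique of size $n$ and delete the other vertices one at a time.
The chromatic number falls to $n$ in steps of at most one, so we meet an induced subgraph $G$ with $\chi(G)=k$ and $\omega(G)=n$.

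Let $H$ be a non-empty induced subgraph of $G$ with $m=\omega(H)<n$, and put $s=\lfloor mp/n\rfloor$.
Then $s<p$, so Lemmas~\ref{lem:clique} and~\ref{lem:peel} give $\chi(H)\leq\binom{s+2}{3}$.
Finally, $s\leq 3m-1$ because $p<3n$, and $s=m$ when $n$ is prime.
\end{proof}

\section{Concluding remarks}

Primality enters the argument once, in Lemma~\ref{lem:peel}, where every element of $T$ must generate $\setZ_p$.
Theorem~\ref{thm:primes} serves only to control the ratio $p/n$; Bertrand's postulate would give $\binom{4m+1}{3}$ in place of $\binom{3m+1}{3}$.

To answer Esperet's question alone, it is enough to know that there are infinitely many primes.
For each prime $p$, take the graph $G_X$ with $n=p$ and $|X|=(2^p)!$, and let $\calG$ be the class of all induced subgraphs of these graphs.
Then $\chi_\calG(p)\geq 2^p$ for every prime $p$.
On the other hand, a member of $\calG$ with clique number $m$ either is $\binom{m+2}{3}$-colourable or lies in one of the finitely many chosen graphs with $p\leq m$, so $\calG$ is $\chi$-bounded.

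\begin{thebibliography}{99}

\bibitem{BDW}
M.~Bria\'nski, J.~Davies, and B.~Walczak,
Separating polynomial $\chi$-boundedness from $\chi$-boundedness,
\emph{Combinatorica} 44 (2024), 1--8; arXiv:2201.08814.

\bibitem{CHMS}
A.~Carbonero, P.~Hompe, B.~Moore, and S.~Spirkl,
A counterexample to a conjecture about triangle-free induced subgraphs of graphs with large chromatic number,
\emph{J. Combin. Theory Ser.~B} 158 (2023), 63--69.

\bibitem{Dan1}
H.~R. Daneshpajouh,
A topological lower bound for the chromatic number of a special family of graphs,
arXiv:1611.06974.

\bibitem{Dan2}
H.~R. Daneshpajouh,
New construction of graphs with high chromatic number and small clique,
arXiv:1702.01390.

\bibitem{ElB}
M.~El Bachraoui,
Primes in the interval $[2n,3n]$,
\emph{Int. J. Contemp. Math. Sci.} 1 (2006), 617--621.

\bibitem{Esperet}
L.~Esperet,
\emph{Graph colorings, flows and perfect matchings},
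Habilitation thesis, Universit\'e Grenoble Alpes, 2017.

\bibitem{GIPSSTT}
A.~Gir\~ao, F.~Illingworth, E.~Powierski, M.~Savery, A.~Scott, Y.~Tamitegama, and J.~Tan,
Induced subgraphs of induced subgraphs of large chromatic number,
\emph{Combinatorica} 44 (2024), 37--62.

\bibitem{KT}
H.~A. Kierstead and W.~T. Trotter,
Colorful induced subgraphs,
\emph{Discrete Math.} 101 (1992), 165--169.

\bibitem{Schur}
I.~Schur,
Einige S\"atze \"uber Primzahlen mit Anwendungen auf Irreduzibilit\"atsfragen, I,
\emph{Sitzungsber. Preuss. Akad. Wiss. Phys.-Math. Kl.} (1929), 125--136.

\bibitem{SS}
A.~Scott and P.~Seymour,
A survey of $\chi$-boundedness,
\emph{J. Graph Theory} 95 (2020), 473--504.

\bibitem{Zykov}
A.~A. Zykov,
On some properties of linear complexes (in Russian),
\emph{Mat. Sbornik} 24(66) (1949), 163--188.

\end{thebibliography}

\end{document}
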